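\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\bm{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\ave}{ave}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Entrywise expansions in the BTL model]{A short proof of the entrywise expansions in the Bradley-Terry-Luce model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
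Gao, Shen and Zhang proved uniform entrywise expansions for the maximum likelihood estimator and the spectral estimator in the Bradley-Terry-Luce model, on an Erd\H{o}s-R\'enyi graph with $np\gg(\log n)^{3/2}$. We give one short proof of both expansions. It needs no prior error bound for either estimator, no leave-two-out analysis and no approximation of an inverse Hessian. We compare each coordinate with an oracle that knows all the other parameters. We then decouple the remainder from a given individual by replacing that individual's data with the admissible data that make the remainder smallest. The proof works under the weaker condition $np\gg\log n$, and we show that the expansions can fail when $np\asymp\log n$. This answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
In the Bradley-Terry-Luce (BTL) model, $n$ individuals have unknown merits $\theta_1^*,\ldots,\theta_n^*$. Each pair is selected with probability $p$, and a selected pair plays $L$ games. Individual $i$ wins a game against $j$ with probability $\psi(\theta_i^*-\theta_j^*)$, where $\psi(t)\equiv e^t/(1+e^t)$. The two standard estimators of $\theta^*$ are the maximum likelihood estimator (MLE) $\hat\theta$ and the spectral estimator $\tilde\theta$ of \cite{NOS17}. Their optimal $\ell_\infty$ rates were found by leave-one-out analysis in \cite{CFMW19,CGZ22}.

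Confidence intervals call for more than rates. The MLE was shown to be asymptotically normal for $p=1$ in \cite{SY99}, and for $p$ down to about $n^{-1/10}$ in \cite{HYTC20}. Gao, Shen and Zhang \cite{GSZ23} reached the sparse regime. Their main result is that, for bounded merits and $np\gg(\log n)^{3/2}$,
\begin{align}\label{eq:intro}
\hat\theta_i-\theta_i^*=\big(1+o(1)\big)\frac{b_i}{d_i}+o\Big(\frac{1}{\sqrt{npL}}\Big)\quad\text{uniformly in }i
\end{align}
with probability $1-\cO(n^{-10})$, together with a similar expansion of $\tilde\theta$. Here $b_i$ and $d_i$ are the normalized score and Fisher information of the $i$th coordinate. Their proof takes some twenty lemmas and propositions, and it starts from the $\ell_\infty$ theory of \cite{CFMW19,CGZ22}.

\subsection{Main contribution}
We prove both expansions from scratch by a single argument. It consists of one concentration lemma, three short deterministic lemmas and one decoupling step. The only outside results are Hoeffding's inequality and the scalar and matrix Chernoff bounds.

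The argument also gives explicit remainder bounds, which yield \eqref{eq:intro} whenever $np\gg\log n$. In \cite[Remark 2.4]{GSZ23} it is asked whether this condition suffices, and whether even $np\geq C\log n$ does. The answers are yes and no, respectively.

\subsection{Organization}
Section \ref{sec:main} states the results. Section \ref{sec:strategy} compares our method with earlier ones. The whole proof of the expansions is in Section \ref{sec:proof}. Section \ref{sec:sharp} shows that the sparsity condition is sharp.

\subsection{Notation}
We write $\norm{\cdot}$ for the Euclidean norm, $e_i$ for the standard basis vectors, $\one$ for the all-ones vector, $\ave(v)\equiv\one^\top v/n$ and $\one^\perp\equiv\{v\in\R^n:\ave(v)=0\}$. The constants implicit in $\lesssim$, $\gtrsim$, $\asymp$ and $\cO(\cdot)$ depend only on the dynamic range $\kappa$ defined below. We write $a_n\gg b_n$ if $a_n/b_n\to\infty$. Results of \cite{GSZ23} are numbered as in its arXiv version.

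\section{Main results}\label{sec:main}

\subsection{The model and the estimators}
Let $n\geq2$ and $L\geq1$, and let $\theta^*$ belong to
\begin{align*}
\Theta(\kappa)\equiv\Big\{\theta\in\one^\perp:\ \max_i\theta_i-\min_i\theta_i\leq\kappa\Big\}.
\end{align*}
For $i<j$, let $A_{ij}\sim\mathrm{Bernoulli}(p)$, and let $\bar y_{ij}$ be the average of $L$ Bernoulli variables with mean $\psi(\theta_i^*-\theta_j^*)$. All of these Bernoulli variables are independent, and $\bar y_{ij}$ is observed only if $A_{ij}=1$. Put $A_{ji}\equiv A_{ij}$, $A_{ii}\equiv0$, $\bar y_{ji}\equiv1-\bar y_{ij}$, and
\begin{align*}
N_i\equiv\{j:A_{ij}=1\},\qquad \xi_{ij}\equiv\bar y_{ij}-\psi(\theta_i^*-\theta_j^*)=-\xi_{ji}.
\end{align*}
The MLE $\hat\theta$ is the minimizer over $\one^\perp$ of
\begin{align*}
\ell_n(\theta)\equiv-\sum_{i}\sum_{j\in N_i}\bar y_{ij}\log\psi(\theta_i-\theta_j).
\end{align*}
For the spectral estimator, let $P$ be the matrix with off-diagonal entries $P_{ij}\equiv A_{ij}\bar y_{ji}/(2np)$ and row sums one. If $\hat\pi$ is its stationary distribution, then $\tilde\theta_i\equiv\log\hat\pi_i-\ave(\log\hat\pi)$. The target of $\hat\pi_i$ is $\pi_i^*\equiv e^{\theta_i^*}/\sum_ke^{\theta_k^*}$.

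\subsection{Non-asymptotic expansions}
In the following statements, $C_0$ is a sufficiently large constant depending only on $\kappa$.

\begin{theorem}\label{thm:mle}
Let $\theta^*\in\Theta(\kappa)$ and $np\geq C_0\log n$. With probability $1-\cO(n^{-10})$, the MLE exists, is unique, and satisfies for all $i$
\begin{align*}
\hat\theta_i-\theta_i^*=(1+\epsilon_{1,i})\frac{b_i}{d_i}+\epsilon_{2,i},
\end{align*}
where $b_i\equiv\sum_{j\in N_i}\xi_{ij}$, $d_i\equiv\sum_{j\in N_i}\psi'(\theta_i^*-\theta_j^*)$, and
\begin{align}\label{eq:remainders}
\norm{\epsilon_1}_\infty\lesssim\sqrt{\frac{\log n}{npL}},\qquad
\norm{\epsilon_2}_\infty\lesssim\sqrt{\frac{\log n}{np}}\cdot\frac{1}{\sqrt{npL}}.
\end{align}
\end{theorem}

\begin{theorem}\label{thm:spec}
Let $\theta^*\in\Theta(\kappa)$ and $np\geq C_0\log n$. With probability $1-\cO(n^{-10})$, the spectral estimator is well defined and satisfies for all $i$
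\begin{align*}
\tilde\theta_i-\theta_i^*=(1+\tilde\epsilon_{1,i})\frac{\tilde b_i}{\tilde d_i}+\tilde\epsilon_{2,i},
\end{align*}
where $\tilde b_i\equiv\sum_{j\in N_i}(\pi_i^*+\pi_j^*)\xi_{ij}$, $\tilde d_i\equiv\pi_i^*\sum_{j\in N_i}\psi(\theta_j^*-\theta_i^*)$, and $\tilde\epsilon_1,\tilde\epsilon_2$ obey the bounds \eqref{eq:remainders}.
\end{theorem}

\begin{remark}
If $\kappa$ is bounded and $np\gg\log n$, the two bounds in \eqref{eq:remainders} are $o(1)$ and $o(1/\sqrt{npL})$, however $L$ varies with $n$. So these theorems contain \cite[Theorems 2.2 and 2.5]{GSZ23}.
\end{remark}

The condition $np\gg\log n$ for \eqref{eq:intro} cannot be relaxed to $np\geq C\log n$.

\begin{proposition}\label{prop:sharp}
Let $\theta^*=0$, $L=1$ and $np=c\log n$ for a fixed $c\geq C_0$. There is $\eta=\eta(c)>0$ such that, with probability tending to one,
\begin{align*}
\max_i|b_i/d_i|\leq2\qquad\text{and}\qquad\max_i|\hat\theta_i-b_i/d_i|\geq\eta.
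\end{align*}
The same holds for $\tilde\theta_i$ and $\tilde b_i/\tilde d_i$.
\end{proposition}

\section{Proof strategy}\label{sec:strategy}

\subsection{Summary of previous proof strategies}
The proof in \cite{GSZ23} bounds the remainder $\delta$ of the linear approximation first in $\ell_2$ and then in $\ell_\infty$. The second step has to control a sum of the $\delta_j$ over the neighbors of an individual $m$, although $\delta$ depends on who those neighbors are. So $\delta$ is replaced by the remainder $\delta^{(m)}$ of an auxiliary problem that leaves $m$ out. Most of the analysis must then be repeated for the auxiliary problem, and for the MLE this brings in leave-two-out estimators. Finally, Bernstein's inequality produces a term $\norm{\delta^{(m)}}_\infty\log n$. Bounding it by the known first-order rate is what costs the exponent $3/2$.

Later work has mainly widened the model, for instance to covariates \cite{FHY22} and multiway comparisons \cite{FLWY22,FLWY23}; see the survey \cite{FHLX26}. Several arguments avoid leaving out individuals and apply to more general graphs, but they do not recover \eqref{eq:intro} in its full range. In the present setting with $L=1$, the spectral expansion of the inverse Fisher information in \cite{HTX24} gives asymptotic normality of the MLE for $np\gg(\log n)^8$. The electrical-network argument of \cite{HLX26}, which builds on \cite{Che23}, gives it for $np\gg(\log n)^4$. The deterministic sup-norm expansion of \cite{Spo25} assumes a strictly diagonally dominant normalized Hessian and is applied to a penalized MLE. The level-set argument of \cite{YM26} covers both estimators, and gives rates rather than expansions.

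\subsection{New proof strategy: oracle comparison and best completion}
We write either estimator in terms of the zero $u$ of a map $F:\R^n\to\R^n$, in coordinates where the truth is $0$. We keep the order of \cite{GSZ23}, with an $\ell_2$ bound before the $\ell_\infty$ bound, and make two changes.

First, we compare $u$ with the \emph{oracle} $x$, where $x_i$ solves the $i$th equation exactly when all other coordinates are held at the truth. The factor $1+o(1)$ in \eqref{eq:intro} then comes from a scalar equation, and what is left, $\delta\equiv u-x$, is uniformly small. For the spectral estimator, $x$ is the proxy $\bar\pi$ of \cite{GSZ23} in our coordinates. For the MLE, it is the minimizer of the local negative log-likelihood that is used there to motivate $b_i/d_i$.

Second, we do not delete the data of individual $m$. Call a data set \emph{good} if it satisfies a short list of explicit inequalities. Among all good data sets that agree with the actual one away from $m$, take the one with the smallest $\norm{\delta}_\infty$, and let $\delta^{(m)}$ be its remainder. This \emph{best completion} does not depend on the data of $m$. It is itself good, so it needs no analysis of its own. Moreover, when the actual data set is good it is one of the competitors, so
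\begin{align*}
\norm{\delta^{(m)}}_\infty\leq\norm{\delta}_\infty.
\end{align*}
The term $\norm{\delta^{(m)}}_\infty\log n$ can therefore be absorbed into $np\norm{\delta}_\infty$, and no preliminary $\ell_\infty$ bound is needed.

The pattern of passing to an independent proxy, paying its $\ell_2$ distance, and absorbing small terms is that of leave-one-out analysis \cite{CFMW19,CGZ22}. Taking an infimum over one variable is a familiar device in the entropy method \cite{Mau06,BLM13}. We have not seen it used to choose the proxy in an entrywise analysis. We also modify the likelihood far from the truth to make it strongly convex. This is a standard localization device, and a surrogate likelihood is used for the BTL model in \cite{HLX26}.

\section{Proof of the main expansions}\label{sec:proof}

Throughout this section, let
\begin{align*}
D\equiv np,\qquad \tau\equiv\sqrt{\frac{\log n}{L}},\qquad \rho\equiv\frac{\tau}{\sqrt D}.
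\end{align*}
The two bounds in \eqref{eq:remainders} are $\rho$ and $\tau/D$. No implicit constant depends on $C_0$, so we may assume that $\rho$, $1/D$ and $(\log n)/D$ are smaller than any given constant depending on $\kappa$.

\subsection{Preliminary}
Let $\phi$ be the $C^1$ function that equals $\psi$ on $[-\kappa-1,\kappa+1]$ and is affine on the two remaining half-lines. Then $\phi'\asymp1$ on $\R$, $\phi'$ is Lipschitz, and $\phi(t)+\phi(-t)=1$. Fix one of the two estimators, and define $F:\R^n\to\R^n$ by
\begin{align*}
F_i(v)\equiv\sum_{j\in N_i}f_{ij}(v_i,v_j),\qquad
f_{ij}(s,t)\equiv
\begin{cases}
\phi(\theta_i^*-\theta_j^*+s-t)-\bar y_{ij}&\text{(MLE)},\\
a_{ij}(1+s)-a_{ji}(1+t)&\text{(spectral)},
\end{cases}
\end{align*}
where $a_{ij}\equiv e^{\theta_i^*}\bar y_{ji}$. Set also
\begin{align*}
w_{ij}&\equiv1,&\gamma_i&\equiv d_i&&\text{(MLE)},\\
w_{ij}&\equiv e^{\theta_i^*}+e^{\theta_j^*},&\gamma_i&\equiv e^{\theta_i^*}\sum_{j\in N_i}\psi(\theta_j^*-\theta_i^*)&&\text{(spectral)}.
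\end{align*}
In both cases $\gamma_i\asymp|N_i|$, the gradient of $f_{ij}$ is bounded and Lipschitz with constants $\cO(1)$, and
\begin{align}\label{eq:f}
f_{ij}(s,t)=-f_{ji}(t,s),\qquad f_{ij}(0,0)=-w_{ij}\xi_{ij}.
\end{align}
The main term of the expansion, $b_i/d_i$ or $\tilde b_i/\tilde d_i$, equals
\begin{align*}
z_i\equiv-F_i(0)/\gamma_i.
\end{align*}

A \emph{data set} is one of the finitely many values of $\omega\equiv(A_{ij},\bar y_{ij})_{i<j}$. Given a constant $K$, call it \emph{good} if the following hold for all $i\neq j$.
\begin{itemize}
\item[(G1)] $D/2\leq|N_i|\leq2D$, and $\sum_{k<l}A_{kl}(h_k-h_l)^2\geq D\norm{h}^2/2$ for all $h\in\one^\perp$.
\item[(G2)] $|\xi_{ij}|\leq K\tau$, $|b_i|\leq KD\rho$ and $|z_i|\leq K\rho$.
\item[(G3)] $|\ave(z)|\leq K\tau/D$ and $\sum_{k\in N_i}|z_k|\leq K\sqrt D$.
\item[(G4)] $\big|\sum_{k\in N_i}\partial_kF_i(0)\,z_k\big|\leq K\tau$.
\end{itemize}

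\begin{lemma}\label{lem:good}
For a suitable $K=K(\kappa)$, the data set is good with probability $1-\cO(n^{-10})$.
\end{lemma}

\begin{proof}
The degree bounds follow from Chernoff's bound. The matrix Chernoff bound \cite[Theorem 1.1]{Tro12} states that if $X$ is a sum of independent positive semidefinite $k\times k$ matrices of norm at most $R$, and $\mu\equiv\lambda_{\min}(\E X)$, then $\Prob(\lambda_{\min}(X)\leq\mu/2)\leq k(2/e)^{\mu/(2R)}$. Applied to $\sum_{i<j}A_{ij}(e_i-e_j)(e_i-e_j)^\top$ on $\one^\perp$, with $R=2$ and $\mu=D$, it gives the rest of (G1).

Now condition on a graph satisfying (G1). For fixed coefficients $c=(c_{jk})_{j<k}$, Hoeffding's inequality reads
\begin{align}\label{eq:hoeffding}
\Prob\Big(\Big|\sum_{j<k}c_{jk}\xi_{jk}\Big|>\norm{c}\sqrt{t/L}\Big)\leq2e^{-2t}.
\end{align}
For any $q\in\R^n$ we have
\begin{align}\label{eq:linear}
q^\top z=\sum_{j<k}A_{jk}w_{jk}\Big(\frac{q_j}{\gamma_j}-\frac{q_k}{\gamma_k}\Big)\xi_{jk},
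\end{align}
and these coefficients have norm $\cO(\norm{q}/\sqrt D)$ by the degree bounds. Apply \eqref{eq:hoeffding} with $t=6\log n$ to $\xi_{ij}$, to $b_i$, and to \eqref{eq:linear} with $q=e_i$ and $q=\one/n$. This gives (G2) and $|\ave(z)|\lesssim\rho/\sqrt n\leq\tau/D$. Next apply it with $t=2D$ to the at most $2^{2D}$ vectors $q$ that equal $\pm1$ on $N_i$ and vanish elsewhere. This gives the rest of (G3), except with probability at most $2ne^{-2D}$.

For (G4), let $q_k\equiv\partial_kF_i(0)$ for $k\in N_i$ and $q_k\equiv0$ otherwise, so that $\norm{q}_\infty\lesssim1$ and $\norm{q}\lesssim\sqrt D$. In \eqref{eq:linear}, the pairs containing $i$ give at most $2D$ nonzero terms, each $\cO(\tau/D)$ by (G2). The outcomes on the other pairs are independent of $q$, so \eqref{eq:hoeffding} with $t=6\log n$ bounds their contribution by $\cO(\tau)$. A union bound finishes the proof.
\end{proof}

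We fix this $K$. The next three lemmas are deterministic statements about good data sets.

\begin{lemma}\label{lem:monotone}
The following hold for every good data set.
\begin{itemize}
\item[(a)] For all $i$ and $v\in\R^n$, we have $\partial_iF_i(v)\asymp D$ and $|\partial_iF_i(v)-\gamma_i|\lesssim D(\rho+\norm{v}_\infty)$.
\item[(b)] $F$ has a unique zero $u$ in $\one^\perp$, and $\norm{v-u}\lesssim\norm{F(v)}/D$ for all $v\in\one^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For the MLE, $\partial_iF_i(v)=\sum_{j\in N_i}\phi'(\theta_i^*-\theta_j^*+v_i-v_j)$, and we use the properties of $\phi'$. For the spectral estimator, $\partial_iF_i(v)=\gamma_i-e^{\theta_i^*}b_i=\gamma_i+\cO(D\rho)$.

(b) By antisymmetry, $F$ takes values in $\one^\perp$. We claim that
\begin{align}\label{eq:monotone}
h^\top\big(F(v+h)-F(v)\big)\gtrsim D\norm{h}^2\qquad\text{for all }v,h\in\one^\perp.
\end{align}
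Group the left side by edges. For the MLE it is at least $(\inf\phi')\sum_{i<j}A_{ij}(h_i-h_j)^2$, so (G1) applies. For the spectral estimator it is $\sum_{i<j}A_{ij}(h_i-h_j)(a_{ij}h_i-a_{ji}h_j)$, which equals
\begin{align*}
\frac12\sum_{i<j}A_{ij}(a_{ij}+a_{ji})(h_i-h_j)^2+\frac12\sum_iF_i(0)h_i^2.
\end{align*}
Here $a_{ij}+a_{ji}\geq e^{-\kappa}$ and $|F_i(0)|\lesssim D\rho$, so (G1) again gives \eqref{eq:monotone}.

By \eqref{eq:monotone}, the map $F:\one^\perp\to\one^\perp$ is the gradient of a strongly convex function in the first case, and an injective affine map in the second. In either case it has a unique zero $u$. The bound follows from \eqref{eq:monotone} with $h=u-v$ and the Cauchy-Schwarz inequality.
\end{proof}

By part (a), the equation $F_i(x_ie_i)=0$ has a unique solution $x_i\in\R$. This defines the oracle $x$, and the remainder is
\begin{align*}
\delta\equiv u-x.
\end{align*}

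\subsection{Control of \texorpdfstring{$\norm{\delta}$}{the Euclidean norm}}
The oracle almost solves the full system, so it is close to $u$ in $\ell_2$.

\begin{lemma}\label{lem:l2}
For every good data set and all $i$,
\begin{align*}
x_i=\big(1+\cO(\rho)\big)z_i,\qquad\norm{F(x)}_\infty\lesssim\tau,\qquad\norm{\delta}\lesssim\sqrt n\,\tau/D.
\end{align*}
\end{lemma}

\begin{proof}
By the mean value theorem, $\gamma_iz_i=F_i(x_ie_i)-F_i(0)=x_i\,\partial_iF_i(se_i)$ for some $|s|\leq|x_i|$. Lemma \ref{lem:monotone}(a) gives first $|x_i|\lesssim|z_i|\lesssim\rho$, and then $\partial_iF_i(se_i)=\gamma_i+\cO(D\rho)$. This proves the first claim.

Since $F_i(x_ie_i)=0$ and $\nabla f_{ij}$ is Lipschitz,
\begin{align*}
F_i(x)&=\sum_{j\in N_i}\big(f_{ij}(x_i,x_j)-f_{ij}(x_i,0)\big)=\sum_{j\in N_i}\big(\partial_jF_i(0)+\cO(\rho)\big)x_j\\
&=\sum_{j\in N_i}\partial_jF_i(0)\,z_j+\cO\Big(\rho\sum_{j\in N_i}|z_j|\Big).
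\end{align*}
This is $\cO(\tau)$ by (G3) and (G4).

Summing the second bound in (G3) over $i$ and using $|N_k|\geq D/2$ gives
\begin{align}\label{eq:l1}
\norm{z}_1\lesssim n/\sqrt D.
\end{align}
Hence $|\ave(x)|\lesssim|\ave(z)|+\rho\norm{z}_1/n\lesssim\tau/D$. The centered vector $v\equiv x-\ave(x)\one$ therefore satisfies $\norm{F(v)}_\infty\lesssim\tau+D|\ave(x)|\lesssim\tau$. By Lemma \ref{lem:monotone}(b), $\norm{\delta}\leq\norm{u-v}+\sqrt n\,|\ave(x)|\lesssim\sqrt n\,\tau/D$.
\end{proof}

\subsection{Control of \texorpdfstring{$\norm{\delta}_\infty$}{the maximum norm}}
Say that two data sets \emph{agree away from $m$} if they coincide on all pairs not containing $m$.

\begin{lemma}\label{lem:stable}
If two good data sets agree away from $m$, then their remainders $\delta$ and $\delta'$ satisfy $\norm{\delta-\delta'}\lesssim\rho+\norm{\delta}_\infty$.
\end{lemma}

\begin{proof}
Primes refer to the second data set. Let $r\equiv\rho+\norm{\delta}_\infty$. Let $v$ be $u$ or one of the vectors $x_je_j$, so that $\norm{v}_\infty\lesssim r$. By (G2), both $F_m(v)$ and $F_m'(v)$ are $\cO(Dr)$. For $j\neq m$, the sums $F_j(v)$ and $F_j'(v)$ differ only in the term for the pair $\{j,m\}$. When present, this term is $\cO(\tau+r)=\cO(\sqrt D\,r)$ by \eqref{eq:f} and (G2). Thus
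\begin{align*}
|F_j'(v)-F_j(v)|\lesssim rg_j,\qquad\text{where}\quad g_m\equiv D,\quad g_j\equiv\sqrt D\,(A_{jm}+A_{jm}')\ \ (j\neq m).
\end{align*}
Note that $\norm{g}\lesssim D$ by (G1). Since $F(u)=0$ and $F_j(x_je_j)=0$, Lemma \ref{lem:monotone} applied to $F'$ gives
\begin{align*}
\norm{u-u'}\lesssim\frac{\norm{F'(u)}}{D}\lesssim r,\qquad
|x_j-x_j'|\lesssim\frac{|F_j'(x_je_j)|}{D}\lesssim\frac{rg_j}{D}.
\end{align*}
The second bound implies $\norm{x-x'}\lesssim r$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:infty}
With probability $1-\cO(n^{-10})$, the data set is good and $\norm{\delta}_\infty\lesssim\tau/D$.
\end{proposition}

\begin{proof}
For each $m$, consider the good data sets that agree with the random data set $\omega$ away from $m$. Choose the one whose remainder has the smallest $\ell_\infty$ norm, breaking ties by an order fixed in advance, and call its remainder $\delta^{(m)}$. If there is no such data set, let $\delta^{(m)}\equiv0$. Then $\delta^{(m)}$ is a function of the data on pairs not containing $m$, so it is independent of $(A_{mj})_j$.

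For fixed $q\in[0,1]^n$ we have $\E\exp(\sum_jA_{mj}q_j)\leq\exp(2p\norm{q}_1)$, because $e^s\leq1+2s$ on $[0,1]$. Condition on $\delta^{(m)}$ and take $q_j=|\delta_j^{(m)}|/\norm{\delta^{(m)}}_\infty$, with $0/0=0$. Markov's inequality and a union bound show that, with probability at least $1-n^{-10}$,
\begin{align}\label{eq:decouple}
\sum_{j\in N_m}|\delta_j^{(m)}|\leq2p\norm{\delta^{(m)}}_1+11\norm{\delta^{(m)}}_\infty\log n\qquad\text{for all }m.
\end{align}

By Lemma \ref{lem:good}, it suffices to prove the bound when $\omega$ is good and \eqref{eq:decouple} holds. Then $\omega$ competes in each minimization. So $\delta^{(m)}$ is the remainder of a good data set, and $\norm{\delta^{(m)}}_\infty\leq\norm{\delta}_\infty$. Lemma \ref{lem:l2} gives $p\norm{\delta^{(m)}}_1\leq p\sqrt n\,\norm{\delta^{(m)}}\lesssim\tau$. Using Lemma \ref{lem:stable} and $\sqrt D\rho=\tau$, we obtain
\begin{align}\label{eq:neighbors}
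\sum_{j\in N_m}|\delta_j|\leq\sqrt{2D}\,\norm{\delta-\delta^{(m)}}+\sum_{j\in N_m}|\delta_j^{(m)}|\lesssim\tau+(\sqrt D+\log n)\norm{\delta}_\infty.
\end{align}

On the other hand, the mean value theorem gives $-F_m(x)=F_m(u)-F_m(x)=\nabla F_m(v)^\top\delta$ for some $v$. Here $\partial_mF_m(v)\asymp D$, and $|\partial_jF_m(v)|\lesssim A_{mj}$ for $j\neq m$. By Lemma \ref{lem:l2} and \eqref{eq:neighbors},
\begin{align*}
D|\delta_m|\lesssim|F_m(x)|+\sum_{j\in N_m}|\delta_j|\lesssim\tau+(\sqrt D+\log n)\norm{\delta}_\infty.
\end{align*}
Take the maximum over $m$. For large $C_0$, the last term is absorbed into the left side.
\end{proof}

\subsection{Completion of the proof}
We work on the event of Proposition \ref{prop:infty}. There
\begin{align}\label{eq:final}
u_i=x_i+\cO(\tau/D),\qquad x_i=\big(1+\cO(\rho)\big)z_i.
\end{align}
In particular, $\norm{x}_\infty$ and $\norm{u}_\infty$ are $\cO(\rho)$, and hence at most $1/2$.

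\begin{proof}[Proof of Theorem \ref{thm:mle}]
Every argument of $\phi$ in $F(u)$ lies in $[-\kappa-1,\kappa+1]$, so $\nabla\ell_n(\theta^*+u)=F(u)=0$. The graph is connected by (G1), so $\ell_n$ is strictly convex on $\one^\perp$. Thus $\theta^*+u$ is the unique MLE, and \eqref{eq:final} is the claimed expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
By (G1), $P$ is a stochastic matrix, so it has a stationary distribution. Any such distribution can be written as $\hat\pi_i=\lambda e^{\theta_i^*}(1+v_i)$ with $v\in\one^\perp$, by taking $\lambda\equiv n^{-1}\sum_k\hat\pi_ke^{-\theta_k^*}>0$. Stationarity means that $\sum_{j\in N_i}(\bar y_{ji}\hat\pi_i-\bar y_{ij}\hat\pi_j)=0$ for all $i$, that is, $F(v)=0$. So $v=u$, the distribution $\hat\pi$ is unique and positive, and
\begin{align*}
\tilde\theta_i-\theta_i^*=\log(1+u_i)-\frac1n\sum_k\log(1+u_k).
\end{align*}
By \eqref{eq:l1} and \eqref{eq:final}, $\norm{u}_1\lesssim n/\sqrt D$. Since $\ave(u)=0$, the last term in the display is $\cO(\norm{u}^2/n)=\cO(\norm{u}_\infty\norm{u}_1/n)=\cO(\tau/D)$. Therefore
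\begin{align}\label{eq:final_spec}
\tilde\theta_i-\theta_i^*=\log(1+x_i)+\cO(\tau/D)=\big(1+\cO(\rho)\big)z_i+\cO(\tau/D),
\end{align}
as claimed.
\end{proof}

\section{Proof of the sharpness of the sparsity condition}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $W_i$ be the fraction of its games that individual $i$ wins. Since $\theta^*=0$, both main terms equal $4W_i-2\in[-2,2]$. On the event of Proposition \ref{prop:infty}, the oracle equation reads $\psi(x_i)=W_i$ for the MLE and $(1-W_i)(1+x_i)=W_i$ for the spectral estimator. As $\tau/D\to0$, \eqref{eq:final} and \eqref{eq:final_spec} show that both estimators equal $\psi^{-1}(W_i)+o(1)$, uniformly in $i$. The function $w\mapsto\psi^{-1}(w)-(4w-2)$ is strictly increasing and vanishes at $1/2$. So it suffices to show that $\max_iW_i\geq1/2+s$ with probability tending to one, where $s\equiv1/(8\sqrt c)$.

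Condition on a graph satisfying (G1). It contains at least $n/(2D+1)$ pairwise nonadjacent vertices, and their $W_i$ are independent. We use the binomial bound
\begin{align*}
\binom kl2^{-k}\geq\frac{1}{k+1}\exp\Big(-4k\Big(\frac lk-\frac12\Big)^2\Big),
\end{align*}
which follows from \cite[Theorem 11.1.4]{CT06} on bounding relative entropy by the $\chi^2$-divergence. Take $k=|N_i|$ and $l=\lceil k(1/2+s)\rceil$. For large $n$ we have $l/k-1/2\leq2s$, so
\begin{align*}
\Prob(W_i\geq1/2+s\mid A)\geq\frac{e^{-32Ds^2}}{2D+1}=\frac{n^{-1/2}}{2D+1}.
\end{align*}
Hence the conditional probability that $\max_iW_i<1/2+s$ is at most $\exp(-\sqrt n/(2D+1)^2)$, which tends to zero.
\end{proof}

\end{document}
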